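\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{paralist}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dx}{\,\textup{d}x}
\newcommand{\dy}{\,\textup{d}y}
\newcommand{\dz}{\,\textup{d}z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\loc}{loc}

\begin{document}
\title[Truncation by averaging pullbacks]{$L^{\infty}$-truncation of closed differential forms by averaging pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
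We give a short proof of Schiffer's truncation theorem: a closed differential form $u \in L^1$ can be replaced by a closed form $v$ with $|v| \leq CL$, such that both $\|v-u\|_{L^1}$ and $L\,|\{v \neq u\}|$ are controlled by the integral of $|u|$ over $\{|u|>L\}$. The form $v$ is the average, over $|z|<1$, of the pullbacks of $u$ under the maps $x \mapsto x+\frac12 \dist(x,X)z$, where $X$ is a sublevel set of a maximal function. No Whitney covering, extension theorem or integration over simplices is needed. The same construction shows that every $C>1$ is admissible, and it extends M\"uller's sharp version of Zhang's lemma to closed forms.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that a function $u$ satisfies a linear differential constraint, and that the integral of $|u|$ over $\{|u|>L\}$ is small. Cutting $u$ off at height $L$ gives a bounded function close to $u$, but in general destroys the constraint. Can one truncate $u$ and keep the constraint?

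For gradients, \textsc{Zhang} \cite{Zhang} showed that one can, using ideas of \textsc{Liu} \cite{Liu} and \textsc{Acerbi} and \textsc{Fusco} \cite{AF}. A function $w$ is Lipschitz on the set where the maximal function of $\nabla w$ is at most a given level, and one extends $w$ from this set. \textsc{Schiffer} \cite{Schiffer} settled the question for closed differential forms of any degree, and so in particular for divergence-free fields. Writing $\Lambda^r$ for the space of alternating $r$-forms on $\R^N$, his result reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{Schiffer}}] \label{thm:intro}
Let $L>0$, and let $u_n \in L^1(\R^N,\Lambda^r)$ be closed forms with
\[
\lim_{n \to \infty} \int_{\{|u_n|>L\}} |u_n| \dx = 0.
\]
Then there are closed forms $v_n \in L^\infty(\R^N,\Lambda^r)$ such that
\begin{enumerate}[i)]
\item $\|v_n\|_{L^\infty} \leq C_1 L$, where $C_1$ depends only on $N$;
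\item $\|v_n-u_n\|_{L^1} \to 0$;
\item $|\{v_n \neq u_n\}| \to 0$.
\end{enumerate}
\end{thm}

This paper gives a simpler proof. We obtain the theorem in its quantitative form (Theorem \ref{thm:main}), which also covers the variants in \cite[Section 4]{Schiffer}: periodic, $L^p$, compactly supported and vector-valued forms.

The proof in \cite{Schiffer} follows the pattern of the gradient case. It bounds the integral of a smooth closed form over simplices with vertices in a good set $X$, and assembles these integrals into an extension by means of a Whitney partition of unity. Its hardest step is to show that the extension is closed across $\partial X$. A weak$*$ limit then removes the smoothness assumption. Related constructions with Whitney cubes and simplices appear in \cite{BGS,GS}. A different route to bounds like i) and ii) is the $K$-closedness method of \textsc{Bourgain} \cite{Bourgain}, see also \cite{KX,Moyart}. It relies on singular integrals and duality, and a $K$-closedness estimate does not by itself give iii).

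Our argument uses no extension. Let $M$ be the maximal operator, and put
\[
X=\big\{M\big((|u|-L)_+\big) \leq L\big\}, \qquad T_z(x)=x+\tfrac12 \dist(x,X)\,z.
\]
The truncation of $u$ is
\begin{equation} \label{eq:intro}
v=\fint_{B_1(0)} T_z^\ast u \dz.
\end{equation}
Each $T_z$ is a bi-Lipschitz map of the whole space, so $T_z^\ast u$ is closed, and hence so is $v$. Each $T_z$ fixes $X$, so $v=u$ on $X$. At a point outside $X$, the form $v$ is bounded by a mean value of $|u|$ over a ball whose radius is comparable to its distance from $X$. The definition of $X$ bounds this mean value by a multiple of $L$.

Operators of the form \eqref{eq:intro} are well known in other contexts. Smoothing a form by averaging its pullbacks goes back to \textsc{de Rham} \cite{deRham}. A version with a space-dependent radius was introduced for finite element methods by \textsc{Christiansen} and \textsc{Winther} \cite{CW}, see also \textsc{Licht} \cite{Licht}. For functions, mollifiers whose radius vanishes at a boundary are studied in \cite{Burenkov,HPR}, and \textsc{Huysmans} \cite{Huysmans} uses a Lipschitz radius adapted to the local mass of a density. Closest to our purpose is the work of \textsc{M\"uller} \cite{Mueller}, who truncates gradients by iterating a local mollification with variable radius. The choice of $X$ and its measure estimate are those of \cite{Zhang,Schiffer}, up to minor changes. What we add is the observation that averaging pullbacks, with the distance to $X$ as radius, proves the whole theorem in one step. To our knowledge, this has not been noted before.

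The paper is organised as follows. Section \ref{sec:prelim} collects standard facts on pullbacks and the maximal function. In Section \ref{sec:average} we establish the three properties of the average \eqref{eq:intro}, and in Section \ref{sec:main} we deduce the truncation theorem. Section \ref{sec:appl}, which is not needed for Theorem \ref{thm:intro}, applies the construction to forms with values near a convex set.

\section{Preliminary results} \label{sec:prelim}

\subsection{Notation}
Let $B_\rho(x)$ be the open ball of radius $\rho$ about $x \in \R^N$, and let $B=B_1(0)$. We write $|A|$ for the Lebesgue measure of $A$, $A^C$ for its complement and $\fint_A$ for the mean value over $A$. The letter $D$ stands for either $\R^N$ or the torus $\mathbb{T}^N=\R^N/\Z^N$. Functions and sets on $\mathbb{T}^N$ are regarded as $\Z^N$-periodic functions and sets on $\R^N$. Balls, distances and derivatives are always taken in $\R^N$, while norms and measures on $\mathbb{T}^N$ are computed on $[0,1]^N$.

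For $0 \leq r \leq N$ we equip $\Lambda^r$ with the Euclidean norm. The interior product of $\xi \in \Lambda^r$ with $z \in \R^N$ is $\iota_z \xi=\xi(z,\cdot,\dots,\cdot)$, with $\iota_z\xi=0$ if $r=0$. For $a \in \Lambda^1$ we have
\begin{equation} \label{eq:algebra}
|a \wedge \iota_z \xi| \leq |a|\,|z|\,|\xi|.
\end{equation}
Indeed, $|\iota_z\xi| \leq |z||\xi|$ and $|a \wedge \zeta| \leq |a||\zeta|$, as one sees in orthonormal bases whose first vector is parallel to $z$, respectively to $a$.

All statements and proofs below apply verbatim to $\R^m$-valued forms. These are $m$-tuples of forms, with the Euclidean norm and with all operations acting entry by entry.

\subsection{Differential forms}
A form $u \in L^1_{\loc}(\R^N,\Lambda^r)$ is \textbf{closed} if $du=0$ in the sense of distributions, that is, if
\[
\int_{\R^N} u \wedge d\varphi=0 \quad \text{for all } \varphi \in C_c^\infty(\R^N,\Lambda^{N-r-1}).
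\]
For $r=N$ there is no condition. Mollifications of closed forms are closed, and so are limits of closed forms in $L^1_{\loc}$.

Let $\delta \colon \R^N \to [0,\infty)$ be Lipschitz. By Rademacher's theorem, $d\delta$ exists almost everywhere. For $z \in B$ consider the map
\[
T_z(x)=x+\delta(x)z.
\]
It pulls the coordinate form $dx_i$ back to $dx_i+z_i\,d\delta$. Since $d\delta \wedge d\delta=0$, expanding the wedge product shows that the pullback of an $r$-form $u$ is
\begin{equation} \label{eq:pullback}
T_z^\ast u(x)=u(T_z(x))+d\delta(x) \wedge \iota_z u(T_z(x)).
\end{equation}
We always work with Borel representatives of $u$ and $d\delta$, so this is a Borel function of $(x,z)$.

Bi-Lipschitz pullbacks are known to preserve closedness. We include a proof of the case we need.

\begin{lemma} \label{lem:pullback}
Let $\delta \colon \R^N \to [0,\infty)$ be $\frac12$-Lipschitz, $z \in B$ and $u \in L^1_{\loc}(\R^N,\Lambda^r)$. Then, for all $R>0$,
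\begin{equation} \label{eq:L1}
\int_{B_R(0)} |T_z^\ast u| \dx \leq 2^{N+1} \int_{B_{2R+\delta(0)}(0)} |u| \dx.
\end{equation}
If $u$ is closed, then $T_z^\ast u$ is closed.
\end{lemma}

\begin{proof}
We have $|T_z(x)-T_z(y)| \geq \frac12|x-y|$. So $T_z$ has a $2$-Lipschitz inverse on its image, and $|T_z^{-1}(A)| \leq 2^N|A|$ for every Borel set $A$. Moreover, $T_z$ maps $B_R(0)$ into $B_{2R+\delta(0)}(0)$, and $|T_z^\ast u| \leq 2\,|u \circ T_z|$ by \eqref{eq:algebra} and \eqref{eq:pullback}. This gives \eqref{eq:L1}.

By \eqref{eq:L1}, the linear map $T_z^\ast$ is continuous on $L^1_{\loc}$. After mollifying, it therefore suffices to treat a smooth closed form $u$. Let $\delta_k$ be mollifications of $\delta$, so that $\delta_k \to \delta$ uniformly, $d\delta_k \to d\delta$ almost everywhere and $|d\delta_k| \leq \frac12$. The pullbacks of $u$ under the smooth maps $x \mapsto x+\delta_k(x)z$ are closed, because $d$ commutes with smooth pullbacks. By \eqref{eq:pullback} and dominated convergence, they tend to $T_z^\ast u$ in $L^1_{\loc}$.
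\end{proof}

\subsection{The maximal function}
For a nonnegative $h \in L^1_{\loc}(\R^N)$ let
\[
Mh(x)=\sup_{\rho>0} \fint_{B_\rho(x)} h \dy.
\]

\begin{prop} \label{prop:maximal}
Let $h \in L^1(D)$ be nonnegative, let $\lambda>0$ and $X=\{Mh \leq \lambda\}$. Then $X$ is closed, $h \leq \lambda$ almost everywhere on $X$, and, with a constant $c_N$ depending only on $N$,
\begin{equation} \label{eq:weak}
|X^C| \leq \frac{c_N}{\lambda} \int_D h \dx.
\end{equation}
\end{prop}

\begin{proof}
The set $X$ is closed because $Mh$ is a supremum of continuous functions, and $h \leq Mh$ almost everywhere by Lebesgue's differentiation theorem. For $D=\R^N$, \eqref{eq:weak} is the Hardy--Littlewood inequality \cite[Chapter I, \S 1]{Stein}.

For $D=\mathbb{T}^N$ and $k \in \N$, let $M_kh$ be the supremum over radii $\rho \leq k$. On $[0,k]^N$ it only involves the values of $h$ in $[-k,2k]^N$. The inequality on $\R^N$ and periodicity thus give $k^N|\{M_kh>\lambda\}| \leq C(N)\lambda^{-1}(3k)^N \int_{\mathbb{T}^N} h$. Divide by $k^N$ and let $k \to \infty$.
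\end{proof}

\section{Averaging away from a closed set} \label{sec:average}

The next lemma takes the place of the simplex estimate and the extension theorem of \cite{Schiffer}.

\begin{lemma}[Averaged pullback] \label{lem:average}
Let $X \subset \R^N$ be closed and nonempty, let $0<\varepsilon \leq \frac12$ and $\delta=\varepsilon \dist(\cdot,X)$. If $u \in L^1_{\loc}(\R^N,\Lambda^r)$ is closed, then
\begin{equation} \label{eq:vdef}
v(x)=\fint_B T_z^\ast u(x) \dz
\end{equation}
defines a form $v \in L^1_{\loc}(\R^N,\Lambda^r)$ with the following properties:
\begin{enumerate}[i)]
\item $v$ is closed;
\item $v=u$ almost everywhere on $X$;
\item for almost every $x \in X^C$,
\[
\Big| v(x)-\fint_{B_{\delta(x)}(x)} u \dy \Big| \leq \varepsilon \fint_{B_{\delta(x)}(x)} |u| \dy.
\]
\end{enumerate}
If $u$ and $X$ are $\Z^N$-periodic, then so is $v$.
\end{lemma}

\begin{proof}
The function $\delta$ is $\varepsilon$-Lipschitz, so Lemma \ref{lem:pullback} applies. As \eqref{eq:L1} is uniform in $z$, Fubini's theorem shows that $v \in L^1_{\loc}$ and that, for every test form $\varphi$,
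\[
\int_{\R^N} v \wedge d\varphi=\fint_B \Big( \int_{\R^N} T_z^\ast u \wedge d\varphi \Big) \dz=0.
\]
This is i). Now let $x$ be a point at which $\delta$ is differentiable.

If $x \in X$, then $\delta(x)=0$ is the minimum of $\delta$, and so $d\delta(x)=0$. Thus $T_z^\ast u(x)=u(x)$ for all $z$, which proves ii).

If $x \notin X$, then \eqref{eq:algebra} and \eqref{eq:pullback} yield
\[
|T_z^\ast u(x)-u(x+\delta(x)z)| \leq \varepsilon\,|u(x+\delta(x)z)|.
\]
Averaging over $z \in B$ and substituting $y=x+\delta(x)z$ gives iii).

Finally, if $u$ and $X$ are periodic, then $\delta$ is periodic, and hence so is \eqref{eq:pullback}.
\end{proof}

\begin{rem}
For divergence-free vector fields, which correspond to $r=N-1$, formula \eqref{eq:vdef} becomes
\[
v(x)=\fint_B \Big[ \big(1+\nabla\delta(x) \cdot z\big)\,u(x+\delta(x)z)-\big(\nabla\delta(x) \cdot u(x+\delta(x)z)\big)\,z \Big] \dz.
\]
\end{rem}

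\section{$L^\infty$-truncation} \label{sec:main}

We can now prove the main result. Together with its $\R^m$-valued version, it contains Theorem 4.1 and Propositions 4.3--4.5 of \cite{Schiffer}.

\begin{thm}[Quantitative truncation] \label{thm:main}
Let $D=\R^N$ or $D=\mathbb{T}^N$, and let $1 \leq p<\infty$. There are constants $C_1=C_1(N)$ and $C_2=C_2(N,p)$ with the following property. For every closed $u \in L^p(D,\Lambda^r)$ and every $L>0$ there is a closed $v \in L^p(D,\Lambda^r)$ such that
\begin{enumerate}[i)]
\item $\|v\|_{L^\infty} \leq C_1L$;
\item $\displaystyle |\{v \neq u\}| \leq \frac{C_2}{L^p} \int_{\{|u|>L\}} |u|^p \dx$;
\item $\displaystyle \|v-u\|_{L^p}^p \leq C_2 \int_{\{|u|>L\}} |u|^p \dx$;
\item if $D=\R^N$ and $\spt u \subset B_1(0)$, then $\spt v \subset B_R(0)$, where $R$ depends only on $N$ and $L^{-p}\|u\|_{L^p}^p$.
\end{enumerate}
\end{thm}

\begin{proof}
Put
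\[
h=(|u|-L)_+, \qquad X=\{Mh \leq L\}, \qquad E=\int_{\{|u|>L\}} |u|^p \dx.
\]
Since $h \leq L^{1-p}|u|^p$ on $\{|u|>L\}$ and $h=0$ elsewhere, we have $\int_D h \leq L^{1-p}E$. By Proposition \ref{prop:maximal},
\begin{equation} \label{eq:bad}
|X^C| \leq c_N L^{-p}E.
\end{equation}
If $X$ is empty, which can only happen on the torus, let $v=0$. Otherwise let $v$ be the form from Lemma \ref{lem:average} with $\varepsilon=\frac12$. In both cases $v$ is closed and equals $u$ almost everywhere on $X$, so \eqref{eq:bad} gives ii).

For i) we may assume that $X \neq \emptyset$. Almost everywhere on $X$ we have $|v|=|u| \leq L+h \leq 2L$. For $x \notin X$, choose a nearest point $x_0 \in X$. Then $|x-x_0|=2\delta(x)$, so $B_{\delta(x)}(x) \subset B_{3\delta(x)}(x_0)$ and
\begin{equation} \label{eq:mean}
\fint_{B_{\delta(x)}(x)} h \dy \leq 3^N Mh(x_0) \leq 3^N L.
\end{equation}
Lemma \ref{lem:average} iii) and $|u| \leq L+h$ now show that, for almost every $x \notin X$,
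\[
|v(x)| \leq \frac32 \fint_{B_{\delta(x)}(x)} |u| \dy \leq \frac32(1+3^N)L.
\]
Thus i) holds with $C_1=\frac32(1+3^N)$.

By i), we have $|v-u| \leq (C_1+1)\max\{L,|u|\}$ almost everywhere. Integrating over $X^C$ and using \eqref{eq:bad}, we obtain
\[
\|v-u\|_{L^p}^p \leq (C_1+1)^p\big(L^p|X^C|+E\big) \leq (C_1+1)^p(c_N+1)E.
\]
This proves iii), and also that $v \in L^p$.

For iv) we may assume that $u \neq 0$. Define $s>0$ by $|B|s^N=L^{-p}\|u\|_{L^p}^p$, and let $|x| \geq 1+s$. Any ball centred at $x$ that meets $B_1(0)$ has radius at least $s$. Hence $Mh(x) \leq L^{1-p}E/(|B|s^N) \leq L$, that is, $x \in X$. So $v=u=0$ almost everywhere outside $B_{1+s}(0)$, and we can take $R=2+s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Apply Theorem \ref{thm:main} with $D=\R^N$ and $p=1$ to each $u_n$.
\end{proof}

Taking $D=\mathbb{T}^N$ instead gives the periodic version of Theorem \ref{thm:intro}. This is the form in which the truncation enters the results of \cite[Section 5]{Schiffer} on quasiconvex hulls and Young measures.

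\section{Application to convex constraints} \label{sec:appl}

\textsc{M\"uller} \cite{Mueller} sharpened Zhang's lemma by showing that gradients which approach a compact convex set in $L^1$ can be modified on small sets so as to approach it uniformly. \textsc{Gallenm\"uller} \cite{Gallenmueller} extended this to other operators of first and second order, assuming a uniform bound on the highest derivatives of the potentials. For closed forms, no such bound is needed. It is enough to take $\varepsilon$ small in Lemma \ref{lem:average}.

\begin{thm} \label{thm:convex}
Let $K \subset \Lambda^r$ be nonempty, compact and convex, and let $\eta>0$. There is a constant $C=C(N,K,\eta)$ with the following property. For every closed $u \in L^1_{\loc}(D,\Lambda^r)$ with $\dist(u,K) \in L^1(D)$ there is a closed $v \in L^\infty(D,\Lambda^r)$ such that
\begin{enumerate}[i)]
\item $\dist(v,K) \leq \eta$ almost everywhere;
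\item $\displaystyle |\{v \neq u\}|+\|v-u\|_{L^1} \leq C \int_D \dist(u,K) \dx$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\kappa=\max_{\xi \in K}|\xi|$, choose $0<\varepsilon \leq \frac12$ with $\varepsilon\kappa \leq \frac\eta2$, and put
\[
h=\dist(u,K), \qquad \lambda=\frac{\eta}{4}\Big(1+\frac1\varepsilon\Big)^{-N}, \qquad X=\{Mh \leq \lambda\}.
\]
If $X$ is empty, let $v$ be a constant in $K$, so that i) is clear. Otherwise take $v$ from Lemma \ref{lem:average}. Then $\dist(v,K)=h \leq \lambda \leq \eta$ almost everywhere on $X$. For $x \notin X$, the ball $B_{\delta(x)}(x)$ lies in the ball of radius $(1+1/\varepsilon)\delta(x)$ about a nearest point of $X$. As in \eqref{eq:mean}, the mean value of $h$ over $B_{\delta(x)}(x)$ is therefore at most $\eta/4$. We now use Lemma \ref{lem:average} iii), Jensen's inequality for the convex function $\dist(\cdot,K)$, and $|u| \leq \kappa+h$. For almost every $x \notin X$ they give
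\[
\dist(v(x),K) \leq \fint_{B_{\delta(x)}(x)} \big(h+\varepsilon|u|\big) \dy \leq \frac\eta4+\varepsilon\Big(\kappa+\frac\eta4\Big) \leq \eta.
\]
This proves i). In both cases $v=u$ on $X$ and $|v-u| \leq h+2\kappa+\eta$ on $X^C$, almost everywhere. So ii) follows from \eqref{eq:weak}.
\end{proof}

\begin{coro}
Let $K$ be as above, and let $u_n \in L^1_{\loc}(D,\Lambda^r)$ be closed forms with $\dist(u_n,K) \to 0$ in $L^1(D)$. Then there are closed forms $v_n$ with
\[
\|\dist(v_n,K)\|_{L^\infty} \to 0, \qquad \|v_n-u_n\|_{L^1} \to 0, \qquad |\{v_n \neq u_n\}| \to 0.
\]
\end{coro}

\begin{proof}
Apply Theorem \ref{thm:convex} to $u_n$ with $\eta=\eta_n$, where $\eta_n \to 0$ so slowly that $C(N,K,\eta_n)\|\dist(u_n,K)\|_{L^1} \to 0$.
\end{proof}

\begin{rem}
Let $K=\{|\xi| \leq L\}$ and $\eta=\sigma L$ with $0<\sigma \leq 1$. In the proof of Theorem \ref{thm:convex} we then have $h=(|u|-L)_+$ and may take $\varepsilon=\sigma/2$, so that $\lambda/L$ depends only on $N$ and $\sigma$. Hence $|v| \leq (1+\sigma)L$, and \eqref{eq:bad} holds with a constant depending on $N$ and $\sigma$. It follows as before that parts i)--iii) of Theorem \ref{thm:main} hold for every $C_1>1$, with $C_2=C_2(N,p,C_1)$. No $C_1<1$ is possible, as a constant form of norm $L$ on the torus shows.
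\end{rem}

\begin{thebibliography}{BGS23}

\bibitem[AF84]{AF}
E.~Acerbi and N.~Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem[BGS23]{BGS}
L.~Behn, F.~Gmeineder and S.~Schiffer, \emph{On symmetric div-quasiconvex hulls and divsym-free $L^\infty$-truncations}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{40} (2023), 1267--1317.

\bibitem[Bou92]{Bourgain}
J.~Bourgain, \emph{Some consequences of Pisier's approach to interpolation}, Israel J. Math. \textbf{77} (1992), 165--185.

\bibitem[Bur98]{Burenkov}
V.~I. Burenkov, \emph{Sobolev spaces on domains}, Teubner, Stuttgart, 1998.

\bibitem[CW08]{CW}
S.~H. Christiansen and R.~Winther, \emph{Smoothed projections in finite element exterior calculus}, Math. Comp. \textbf{77} (2008), 813--829.

\bibitem[dR84]{deRham}
G.~de Rham, \emph{Differentiable manifolds}, Springer, Berlin, 1984.

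\bibitem[Gal20]{Gallenmueller}
D.~Gallenm\"uller, \emph{M\"uller--Zhang truncation for general linear constraints with first or second order potential}, arXiv:2008.06849.

\bibitem[GS24]{GS}
F.~Gmeineder and S.~Schiffer, \emph{Extensions of divergence-free fields in $L^1$-based function spaces}, arXiv:2408.04513.

\bibitem[HPR19]{HPR}
M.~Hinterm\"uller, K.~Papafitsoros and C.~N. Rautenberg, \emph{Variable step mollifiers and applications}, arXiv:1910.02751.

\bibitem[Huy26]{Huysmans}
L.~Huysmans, \emph{The sharp well-posedness threshold for transport and applications to fluid equations}, arXiv:2612.05928.

\bibitem[KX97]{KX}
S.~V. Kislyakov and Q.~Xu, \emph{Real interpolation and singular integrals}, St. Petersburg Math. J. \textbf{8} (1997), 593--615.

\bibitem[Lic17]{Licht}
M.~W. Licht, \emph{Smoothed projections and mixed boundary conditions}, arXiv:1710.06868.

\bibitem[Liu77]{Liu}
F.-C. Liu, \emph{A Luzin type property of Sobolev functions}, Indiana Univ. Math. J. \textbf{26} (1977), 645--651.

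\bibitem[Moy26]{Moyart}
H.~Moyart, \emph{Bourgain's method for $K$-closedness in the semicommutative setting}, arXiv:2604.23864.

\bibitem[M\"ul99]{Mueller}
S.~M\"uller, \emph{A sharp version of Zhang's theorem on truncating sequences of gradients}, Trans. Amer. Math. Soc. \textbf{351} (1999), 4585--4597.

\bibitem[Sch21]{Schiffer}
S.~Schiffer, \emph{$L^\infty$-truncation of closed differential forms}, arXiv:2102.07568. Statement numbers refer to the version of February 2021.

\bibitem[Ste70]{Stein}
E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, 1970.

\bibitem[Zha92]{Zhang}
K.~Zhang, \emph{A construction of quasiconvex functions with linear growth at infinity}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{19} (1992), 313--326.

\end{thebibliography}

\end{document}
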